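\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{defi}{Definition}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\codim}{codim}
\newcommand{\E}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Rigidity of Determinant and Cascade Codes:\\ The Sub-Packetization of Nearly Optimal Exact Repair}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Determinant and cascade codes attain the optimum storage-bandwidth trade-off of linear $(n,k,d)$ exact-repair regenerating codes, but at mode $m$ they store at least $\binom dm$ symbols per node. We show that this cost is unavoidable, even for codes that only approximate the trade-off. If $k<d$ and $(m+2)(d-k+1)\le k+1$, every linear code whose normalized storage and bandwidth are within a factor $1+\eps$ of the trade-off between modes $m$ and $m+1$ has sub-packetization at least $(1-d^{C}\eps)\binom dm$, where $C$ is an absolute constant. The field and the linear repair maps are arbitrary. For $k=d$, the same bound holds at every corner point under helper-independent repair, as soon as $n\ge d+2$. At the corner points the bound is tight for $k=d$, and tight up to a factor $m+1$ for $k<d$. In particular, linear codes cannot approach the trade-off with sub-packetization polynomial in $d$ and $1/\eps$.
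\end{abstract}

\section{Introduction}

An $(n,k,d)$ exact-repair regenerating code with parameters $(\alpha,\beta,F)$ spreads a file of $F$ symbols over $n$ nodes, each holding $\alpha$ symbols. Any $k$ nodes determine the file, and a lost node can be rebuilt exactly from $\beta$ symbols sent by each of any $d$ other nodes. Dimakis et al.~\cite{dimakis} introduced regenerating codes and found the trade-off between $\alpha/F$ and $\beta/F$ under the weaker requirement of functional repair.

For linear codes, the exact-repair trade-off is now known. When $k=d$ it is attained by the determinant codes of Elyasi and Mohajer~\cite{det,helper}, which meet the bounds of~\cite{emt,prakash,duursma}. Tian~\cite{tian26} extended this converse to nonlinear codes. For general parameters the trade-off is attained by cascade codes~\cite{cascade} and moulin codes~\cite{moulin}, and the matching linear converse appeared in~\cite{linear26}.

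\subsection{The Sub-Packetization Problem}

The trade-off only concerns ratios. An implementation also depends on the integer $\alpha$, called the sub-packetization, and in all of these constructions $\alpha$ can be exponential in $k$. Elyasi and Mohajer~\cite{cascade} asked whether the same trade-off can be reached with a sub-packetization that is sub-exponential and independent of $n$.

The lower bounds we know of concern the minimum storage (MSR) point. Exponential bounds were first proved for helpers that send stored symbols~\cite{twb,balaji}. After a weaker bound in~\cite{gtc}, Alrabiah and Guruswami~\cite{ag} proved an exponential bound for arbitrary linear repair. These results assume exactly optimal bandwidth. The assumption matters: Rawat et al.~\cite{rawat} showed that a small loss in bandwidth permits a much smaller $\alpha$. At an interior point, exact optimality can even force a large $\alpha$ merely because the ratio $\alpha/F$ has a large numerator. A convincing answer should therefore cover codes that are only close to optimal.

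\subsection{Rigidity of Nearly Optimal Codes}

We answer the question in the negative, with a bound that survives an inverse-polynomial loss in both storage and bandwidth. The parity checks of a determinant code are indexed by sets of nodes, and a check takes part in the repair of exactly the nodes in its index set. We show that every nearly optimal linear code has such an indexing, up to an error of small rank. We then show that almost every set of the appropriate size must occur as an index. The same argument shows that the bandwidth saving for multiple failures found in~\cite{helper} is present in every nearly optimal helper-independent code with $k=d\le n-2$.

The main difficulty is the growth of errors. If the parity checks are split one node at a time, an error of small rank can appear in both parts and double at each step. We keep the total loss polynomial. Related stability questions in the rank metric are studied in~\cite{elek,bbg}, where~\cite{bbg} proves stability for each fixed finite-dimensional algebra. Here the algebra has dimension exponential in $d$, and the dependence on $d$ is what matters. We also use the theory of almost invariant subspaces~\cite{wagner,kp,pr} and minimal polynomial bases~\cite{forney}. Everything needed for the lower bounds is proved below.

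Section~\ref{sec:main} states the results. Section~\ref{sec:structure} describes the structure of nearly optimal codes in five propositions, which are illustrated in Section~\ref{sec:example} and proved in Section~\ref{sec:proofs}. Section~\ref{sec:count} derives the theorems.

\section{Main Result}\label{sec:main}

\emph{Notation:} We set $N=d+1$, $\kappa=k+1$, $s=d-k+1$ and $[N]=\{1,\dots,N\}$. For a set $R$ we write $R+i$ and $R-i$ for adding and removing an element. A code is \emph{linear} if its encoder and all its repair messages are linear over a finite field $\FF$.

The corner point of mode $m\in[k]$ is $(\alpha_m/F_m,\beta_m/F_m)$, where~\cite{cascade,moulin}
\begin{align}\label{eq:modes}
\alpha_m=\sum_{r=0}^m\binom kr(s-1)^{m-r},\qquad
\beta_m=\sum_{r=1}^m\binom{k-1}{r-1}(s-1)^{m-r},\qquad
F_m=k\alpha_m-\binom k{m+1},
\end{align}
with $0^0=1$. For $k=d$ these are the determinant code parameters $\binom dm$, $\binom{d-1}{m-1}$ and $m\binom{d+1}{m+1}$.

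\begin{defi}
For $\eps\ge0$, a code is \emph{$\eps$-close} to a point $(\bar\alpha,\bar\beta)$ if $\alpha/F\le(1+\eps)\bar\alpha$ and $\beta/F\le(1+\eps)\bar\beta$.
\end{defi}

In the following theorems, $C$ is a sufficiently large absolute constant.

\begin{thm}\label{thm:cascade}
Let $n>d>k$, $m\ge1$ and $(m+2)s\le k+1$. If a linear $(n,k,d)$ exact-repair code is $\eps$-close to any point of the closed segment joining the corner points of modes $m$ and $m+1$, then
\begin{align}\label{eq:main}
\alpha\ \ge\ (1-d^{C}\eps)\binom dm .
\end{align}
\end{thm}

\begin{remark}\label{rem:tight}
In the sum defining $\alpha_m$, the ratio of term $r-1$ to term $r$ is $(s-1)r/(\kappa-r)$. Hence $\alpha_m\le(m+1)\binom dm$ in the range of the theorem, and $\alpha_m\le2\binom dm$ if $(2s-1)m\le\kappa$. Thus cascade codes have nearly the least possible sub-packetization. For fixed $d-k$ and $m$ proportional to $d$, the theorem gives $\alpha=2^{\Omega(d)}$ already for $\eps=d^{-C}/2$.
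\end{remark}

Following~\cite{helper}, repair is \emph{helper-independent} if the message from a helper to a failed node is the same whichever other helpers are used.

\begin{thm}\label{thm:det}
Let $k=d$, $n\ge d+2$ and $1\le m\le d-1$. If a linear exact-repair code with helper-independent repair is $\eps$-close to the corner point of mode $m$, then \eqref{eq:main} holds.
\end{thm}

The codes of~\cite{helper} meet this bound with equality. Their behavior under multiple failures is forced as well.

\begin{thm}\label{thm:multi}
Under the assumptions of Theorem~\ref{thm:det}, the repair messages of any one helper for any $e\le d$ other nodes have joint rank within $d^C\eps\alpha$ of
\[
\frac{\binom dm-\binom{d-e}m}{\binom dm}\,\alpha .
\]
\end{thm}

This is the bandwidth of~\cite[Theorem~2]{helper}. The statement concerns joint compression of the single-failure messages, and is not a converse for other multiple-failure schemes.

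\begin{remark}\label{rem:design}
Inverse-polynomial precision is the right scale, as the layered codes of Tian et al.~\cite{layered} show. Let $n$ be a prime power, $c=n-k$ and $r=m+1>c$. Place an independent $[r,r-c]$ MDS codeword on each of the $n(n-1)$ affine images of an $r$-subset of $\FF_n$. A helper sends its symbols from the blocks that contain the failed node. This is a helper-independent code with
\[
(\alpha,\beta,F)=\big(r(n-1),\ r(r-1),\ (r-c)n(n-1)\big).
\]
For $c=1$ it is exactly optimal, so Theorem~\ref{thm:det} needs $n\ge d+2$. Next let $2c\le m\le \kappa/(2s-1)$. Then $\alpha_m/F_m\ge1/k$, and the ratios in Remark~\ref{rem:tight} give $\beta_m/\alpha_m\ge(m-1)/k$. So the code is $O(c/m)$-close to mode $m$. For fixed $n-k$ and $m$ proportional to $d$, precision $O(1/d)$ therefore costs only $\alpha\le n^2$, while precision $d^{-C}/2$ costs $2^{\Omega(d)}$.
\end{remark}

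\begin{remark}
The number $k\beta_m/\alpha_m$ is the mean of a $\mathrm{Binomial}(k,1/s)$ variable conditioned to be at most $m$. So Theorem~\ref{thm:cascade} covers the ratios $\beta/\alpha$ from the minimum bandwidth value $1/d$ up to $1-O(\sqrt{s/k})$ times the MSR value $1/s$. It does not cover the MSR point itself, and we prove no bound for $\eps$-MSR codes or for nonlinear codes.
\end{remark}

\section{Structure of Nearly Optimal Codes}\label{sec:structure}

\subsection{Parity-Check Description}

Extending $\FF$ changes no dimension, so we assume $|\FF|\ge N+2$. Keep any $N$ nodes and number them by $[N]$. Let $V_j=\FF^\alpha$ be the alphabet of node $j$, let $\mathcal C\subseteq\bigoplus_jV_j$ be the code, and put
\[
P=\Big(\bigoplus\nolimits_jV_j\Big)\Big/\mathcal C,\qquad \rho=\dim P=N\alpha-F .
\]
No nonzero codeword vanishes on $k$ nodes. Hence the $V_j$ embed in $P$, and \emph{any $s$ of them are linearly independent}.

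Let $U_i^j\subseteq V_j$ be the kernel of the message from $j$ to $i$, so that $\dim U^j_i\ge\alpha-\beta$. A codeword whose messages to $i$ all vanish is zero at node $i$. Thus $V_i\cap\sum_{j\ne i}U_i^j=0$ in $P$. Choose a complement $K_i$ of $V_i$ that contains this sum, and let $\pi_i$ be the projection onto $V_i$ along $K_i$. For $i\ne j$ define
\[
\gamma_{ij}=\codim(K_i+K_j).
\]
The space $\pi_jK_i$ has dimension $\alpha-\gamma_{ij}$ and contains $U_i^j$. Therefore
\begin{align}\label{eq:gamma}
U_i^j\subseteq K_i\cap\pi_jK_i,\qquad 0\le\dim\big(\pi_jK_i/U^j_i\big)\le\beta-\gamma_{ij}.
\end{align}

\subsection{A Converse with an Error Term}

Put $\varphi_0=0$ and $\Phi_r=\varphi_1+\dots+\varphi_r$, and define $\varphi_1,\dots,\varphi_k$ by
\begin{align}\label{eq:phi}
(k-r)\varphi_{r+1}=1+s\Phi_r+(s-1)r\varphi_r,\qquad 0\le r<k .
\end{align}
Fix an integer $t$ with
\begin{align}\label{eq:t}
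1\le t\le k-1,\qquad s(t+1)\le\kappa .
\end{align}
Let $\varphi=\varphi_{t+1}$, $\theta_\mu=\varphi-\varphi_\mu$ and $\Theta=\theta_1+\dots+\theta_t$, and set
\[
L_t(\alpha,\beta,F)=(k\Theta-k\varphi+1)\,\alpha+sk\varphi\,\beta-\Theta F .
\]
For a real vector $\mathbf x=(x_0,\dots,x_\kappa)$ define
\begin{gather*}
\alpha(\mathbf x)=\sum_r\frac r\kappa x_r,\qquad
\beta(\mathbf x)=\sum_r\frac{r(r-1)}{\kappa k}x_r,\qquad
F(\mathbf x)=N\alpha(\mathbf x)-\sum_rx_r,\\
h_\mu(\mathbf x)=\sum_{r<\mu}\Big(1-\frac{sr}\kappa\Big)x_r-\frac{(s-1)\mu}\kappa x_\mu .
\end{gather*}

\begin{prop}\label{prop:identity}
We have $3N^3\ge\varphi\ge\theta_1\ge\dots\ge\theta_t\ge1/k^2$, and the coefficients of $\alpha$ and $\beta$ in $L_t$ are nonnegative. There are numbers $q_r\ge1/N^2$ such that, for all $\mathbf x$,
\begin{align}\label{eq:identity}
L_t\big(\alpha(\mathbf x),\beta(\mathbf x),F(\mathbf x)\big)=\sum_{\mu=1}^t\theta_\mu h_\mu(\mathbf x)+\sum_{r\ge t+2}q_rx_r .
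\end{align}
Moreover, $L_t(\alpha_m,\beta_m,F_m)=0$ for $m\in\{t-1,t\}$.
\end{prop}

\begin{prop}\label{prop:converse}
Let $\bar\gamma$ be the average of the $\gamma_{ij}$. Every linear exact-repair code satisfies
\[
L_t(\alpha,\beta,F)\ \ge\ \frac{2s}{k\kappa}\,(\beta-\bar\gamma).
\]
\end{prop}

The inequality $L_t\ge0$ is part of the known linear converse~\cite{linear26}. We need the term on the right. By \eqref{eq:gamma}, it shows that in a nearly optimal code each $\pi_j$ nearly preserves each $K_i$.

\subsection{Labeling by Sets of Nodes}

For subspaces $X,Y$ and a linear map $A$, let
\[
\dist(X,Y)=\dim X+\dim Y-2\dim(X\cap Y),\qquad \lambda(A;X)=\dim\big((AX+X)/X\big).
\]
The first quantity is a metric. The second is subadditive under sums and products of maps. It changes by at most $\rank(A-A')+2\dist(X,X')$ when $A,X$ are replaced by $A',X'$.

A \emph{grading} of a space $B$ by a set $T$ is a decomposition $B=\bigoplus_{R\subseteq T}B_R$. We call $R$ a \emph{label} and $|R|$ its \emph{weight}, and write $B_{w}$, $B_{\le w}$, $B_{>w}$ for the sums over the indicated weights. For $l\in T$, let $Z_l$ be the graded projection onto $\bigoplus_{R\ni l}B_R$.

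Given an error parameter $\delta$, a quantity is \emph{negligible} if its absolute value is at most $N^{O(1)}\delta$. We write $\approx$ and $\lesssim$ for equality and inequality up to a negligible term. All implied constants are absolute. The only error estimate iterated an unbounded number of times is in Lemma~\ref{lem:commute}, where it is given explicitly.

\begin{prop}\label{prop:round}
Let $\pi_1,\dots,\pi_N$ be idempotents on a space $P$, with kernels $K_1,\dots,K_N$. Suppose $\lambda(\pi_i;K_l)\le\delta$ for all $i,l$. Then $P$ has a grading by $[N]$ with $\dist(K_l,\ker Z_l)\approx0$ for all $l$.
\end{prop}

\begin{prop}\label{prop:match}
Let $B,B'$ be graded by $T$, where $|T|\le N$. Let $g:B\to B'$ satisfy $\dim\ker g\le\delta$ and $\rank\big(Z_lg(1-Z_l)\big)\le\delta$ for all $l\in T$. Put $\Delta_w=\dim B'_{\le w}-\dim B_{\le w}$. Then, for every $w$,
\[
\Delta_w\gtrsim0,\qquad \sum_{|J|=w}\big|\dim B_J-\dim B'_J\big|\lesssim\Delta_w+\Delta_{w-1}.
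\]
\end{prop}

These four propositions yield the following description of a nearly optimal code.

\begin{prop}\label{prop:labels}
Assume \eqref{eq:t}, and let the code be $\eps$-close to a point with $L_t(\bar\alpha,\bar\beta,1)=0$. Take $\delta=\eps\alpha$. Then $P$ has a grading by $[N]$, with multiplicities $x_R=\dim P_R$, such that:
\begin{enumerate}
\item[(a)] $\dist(K_l,\ker Z_l)\approx0$ and $\dist(\pi_jK_l,U^j_l)\approx0$ for all $j\ne l$;
\item[(b)] $\sum_{|R|\ge t+2}x_R\approx0$;
\item[(c)] for a uniformly random $s$-subset $S$ of $[N]$,
\[
\E_S\sum_{J\subseteq[N]\setminus S,\ |J|<t}|\eta_S(J)|\approx0,\qquad\text{where}\quad \eta_S(J)=\sum_{I\subseteq S}(|I|-1)\,x_{J\cup I}.
\]
\end{enumerate}
\end{prop}

\section{An Illustrative Example for $d=6$}\label{sec:example}

Take $\eps=0$, so that all negligible terms vanish. For $(n,k,d)=(7,6,6)$, put one parity check on each line of the Fano plane. This gives $(\alpha,\beta,F)=(3,1,14)$, which is the corner point of mode $2$. The labels are the seven lines, so only $7$ of the $35$ triples occur.

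Now let $(n,k,d)=(7,5,6)$, so that $s=2$, and take $t=2$. From \eqref{eq:phi} we get $(\varphi_1,\varphi_2,\varphi_3)=(\frac15,\frac25,1)$ and
\[
5L_2=15\alpha+50\beta-7F .
\]
This vanishes at the parameters $(6,1,20)$ and $(16,5,70)$ of modes $1$ and $2$. For a code on this line, Proposition~\ref{prop:labels}(b) says that no label has more than three elements. Part (c), with $S=\{i,j\}$, says that
\[
x_{\{i,j\}}=x_\emptyset,\qquad x_{\{i,j,l\}}=x_{\{l\}}
\]
for all distinct $i,j,l$. So all pairs have a common multiplicity $u$, and all triples and singletons have a common multiplicity $v$. Counting the labels that contain a given node gives $\alpha=6u+16v$. No sparse design is possible: once one triple occurs, all of them do.

For $k=d$, an eighth node has the same effect. It forces the multiplicities to be invariant under all transpositions, which raises the least $\alpha$ at mode $2$ from $3$ to $15$ under helper-independent repair.

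\section{Proofs of the Structural Properties}\label{sec:proofs}

Fix distinct elements $z_1,\dots,z_N\in\FF$. For $T\subseteq[N]$ let
\[
\mathcal M_T=\{p\in P[z]:\ p(z_l)\in K_l\text{ for all }l\in T\}.
\]

\subsection{The Converse}

\begin{proof}[Proof of Proposition~\ref{prop:identity}]
We have $\varphi_1=1/k$. By induction, the right side of \eqref{eq:phi} increases with $r$ and $\varphi_{r+1}\ge(1+1/k)\varphi_r$. Hence $\varphi_{r+1}-\varphi_r\ge1/k^2$. A second induction using \eqref{eq:phi} gives
\begin{align}\label{eq:phi2}
(s-1)r\varphi_r+(\kappa-sr)\Phi_r=r,\qquad 0\le r\le k.
\end{align}
For $1\le r\le t$ the left side equals $(\kappa-r)\varphi_r+(\kappa-sr)\Phi_{r-1}$, and $\kappa-sr\geq 0$. So $\varphi_r\le k$, and \eqref{eq:phi} gives $\varphi\le3N^3$. Also $\Theta\ge\theta_1=\varphi-1/k$, so the coefficient of $\alpha$ is nonnegative.

Since $N=k+s$, the left side of \eqref{eq:identity} equals $\sum_rq_rx_r$, where
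\[
\kappa q_r=s\varphi\, r(r-1)-(k\varphi+s\Theta-1)r+\kappa\Theta=(\kappa-sr)(\Theta-r\varphi)-(s-1)r\varphi+r .
\]
Substitute \eqref{eq:phi2} for the last term $r$. This gives $q_{t+1}=0$ and
\[
\kappa q_r=(\kappa-sr)\sum_{\mu=r+1}^t\theta_\mu-(s-1)r\theta_r,\qquad 0\le r\le t,
\]
which proves \eqref{eq:identity}. The sequence $q_r$ has second difference $2s\varphi/\kappa\ge1/N^2$, and $q_t\le0=q_{t+1}$. Thus $q_r\ge1/N^2$ for $r\ge t+2$.

Finally, take $x_r=\binom\kappa r(s-1)^{m+1-r}$ for $r\le m+1$, and $x_r=0$ otherwise. Then $\alpha(\mathbf x)=\alpha_m$ and $\beta(\mathbf x)=\beta_m$. Pascal's rule gives $\sum_rx_r=s\alpha_m+\binom k{m+1}$, so $F(\mathbf x)=F_m$. For $r\le m$ we have $(\kappa-sr)x_r=(s-1)\big((r+1)x_{r+1}-rx_r\big)$. Hence $h_\mu(\mathbf x)=0$ for $\mu\le m+1$, and the right side of \eqref{eq:identity} vanishes for $m\in\{t-1,t\}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:converse}]
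\textbf{Step 1 (Minimal bases):}
Let $D_T(\mu)$ be the dimension of the space of elements of $\mathcal M_T$ of degree less than $\mu$. Their coefficients of $z^{\mu-1}$ form a subspace $\Lambda_\mu\subseteq P$. These subspaces increase with $\mu$ and equal $P$ for $\mu>|T|$. Choose $b_1,\dots,b_\rho\in\mathcal M_T$, of degrees $r_1,\dots,r_\rho\le|T|$, such that for every $\mu$ the leading coefficients of the $b_a$ with $r_a<\mu$ form a basis of $\Lambda_\mu$. Cancelling leading terms shows that each element of degree less than $\mu$ is uniquely $\sum_af_ab_a$ with $\deg f_a<\mu-r_a$. Therefore
\[
D_T(\mu)=\sum_a(\mu-r_a)^+,\qquad \sum_ar_a=|T|\alpha .
\]
The second identity holds because $D_T(|T|)=|T|(\rho-\alpha)$ by interpolation.

\textbf{Step 2 (Four inequalities):}
For $j\notin T$ put $g_{T,j}(\mu)=D_T(\mu)-D_{T+j}(\mu)$. Let $u_{T,j}(\mu)$ be the dimension of the space of coefficients of $z^{\mu-1}$ of the $V_j$-valued elements of $\mathcal M_T$ of degree less than $\mu$. Then
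\begin{align}
\sum_{\mu=1}^{|T|}u_{T,j}(\mu)&\ge|T|(\alpha-\beta),\label{eq:i1}\\
\sum_{j\notin T}u_{T,j}(\mu)&\le D_T(\mu)-D_T(\mu-1)\qquad\text{if }|T|=k,\label{eq:i2}\\
u_{T,j}(\mu)&\le g_{T,j}(\mu),\label{eq:i3}\\
\sum_{j\in A}g_{A-j,j}(\mu)&\le\sum_{a:\,r_a\le\mu}r_a,\label{eq:i4}
\end{align}
where the degrees in \eqref{eq:i4} are those of $\mathcal M_A$. The reasons are as follows.
\begin{itemize}
\item The left side of \eqref{eq:i1} equals $\sum_{l\in T}\dim(V_j\cap K_l)$, by interpolation.
\item In \eqref{eq:i2}, the right side is $\dim\Lambda_\mu$, and the $s$ spaces $V_j$ are independent.
\item For \eqref{eq:i3}, evaluate the $V_j$-valued elements of degree less than $\mu$ at $z_j$. The kernel is $z-z_j$ times the space of those of degree less than $\mu-1$. So the image has dimension $u_{T,j}(\mu)$, and it meets $K_j$ trivially.
\item For \eqref{eq:i4}, let $\mathbf B(z)$ have as columns the basis vectors of $\mathcal M_A$ of degree at most $\mu$. If $p\in\mathcal M_{A-j}$ and $\deg p<\mu$, then $(z-z_j)p=\mathbf Bf$ for a unique polynomial vector $f$. We have $f(z_j)\in\ker\mathbf B(z_j)$, and $f(z_j)=0$ implies $p\in\mathcal M_A$. Thus $g_{A-j,j}(\mu)\le\dim\ker\mathbf B(z_j)$. A nonzero maximal minor of $\mathbf B$ vanishes at $z_j$ to at least this order, and its degree is at most the right side of \eqref{eq:i4}.
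\end{itemize}

\textbf{Step 3 (Second moments):}
Put $M(T)=\sum_a\binom{r_a}2$. Step 1 and the identity $\sum_{\mu=1}^\tau(\mu-r)^+=\binom{\tau+1}2-\tau r+\binom r2$, valid for $0\le r\le\tau+1$, give
\[
M(T+j)-M(T)=|T|\alpha-\sum_{\mu=1}^{|T|}g_{T,j}(\mu)\le|T|\beta ,
\]
where the inequality uses \eqref{eq:i1} and \eqref{eq:i3}. For $T=\{i,j\}$ we have $\Lambda_2=K_i+K_j$, so $M(T)=\gamma_{ij}$. Consequently $\binom\kappa2\beta-M(A)\ge\beta-\gamma_{ij}$ for every $\kappa$-set $A$ containing $i$ and $j$.

Let $x_r$ be the number of basis vectors of $\mathcal M_A$ of degree $r$, averaged over all $\kappa$-sets $A$. Then $\alpha(\mathbf x)=\alpha$, $F(\mathbf x)=F$, and
\begin{align}\label{eq:W}
W:=k\big(\beta-\beta(\mathbf x)\big)\ge\frac2\kappa(\beta-\bar\gamma).
\end{align}

\textbf{Step 4 (Combination):}
Let $u(\mu)$ and $g(\mu)$ be the averages over $|T|=k$ and $j\notin T$, and put $a(\mu)=\sum_{r\le\mu}rx_r/\kappa$. By \eqref{eq:i3} and \eqref{eq:i4} we have $u\le g\le a$. Since $\sum_{\mu=1}^ka(\mu)=k\alpha-k\beta(\mathbf x)$, inequality \eqref{eq:i1} gives $\sum_{\mu=1}^k(a(\mu)-u(\mu))\le W$. Averaging \eqref{eq:i2} gives
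\[
s\,u(\mu)\le\sum_{r<\mu}x_r+g(\mu)-g(\mu-1).
\]
Write $c=a-g\ge0$, so that $c(0)=0$. Then
\[
h_\mu(\mathbf x)=\sum_{r<\mu}x_r+a(\mu)-a(\mu-1)-s\,a(\mu)\ \ge\ c(\mu)-c(\mu-1)-s\big(a(\mu)-u(\mu)\big).
\]
The $\theta_\mu$ are positive and decreasing, so summation by parts gives $\sum_{\mu\le t}\theta_\mu h_\mu(\mathbf x)\ge-s\theta_1W$. By \eqref{eq:identity},
\[
L_t(\alpha,\beta,F)=s\varphi W+L_t\big(\alpha,\beta(\mathbf x),F\big)\ge s(\varphi-\theta_1)W=sW/k .
\]
Together with \eqref{eq:W}, this proves the claim.
\end{proof}

\subsection{Rounding to a Grading}

The first lemma is an instance of the fact that an almost invariant subspace is close to an invariant one~\cite{wagner,kp}. A linear bound for general groups is given in~\cite{pr}.

\begin{lem}\label{lem:invariant}
Let $X$ be a subspace of a graded space, and let $c=\sum_l\lambda(Z_l;X)$. There is a graded subspace $Y$ with $\dist(X,Y)\le2c$.
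\end{lem}

\begin{proof}
Let $G$ be the finite group of the maps $\prod_l(1+(a_l-1)Z_l)$ with $a_l\in\FF^*$. The triangle inequality gives $\dist(X,gX)\le2c$ for $g\in G$. The function $f(Y)=\E_g\dist(Y,gX)$ satisfies
\[
f(Y+Y')+f(Y\cap Y')\le f(Y)+f(Y').
\]
So its minimizers are closed under sums, and the largest minimizer $Y$ is $G$-invariant. Distinct labels give distinct characters of $G$, hence $Y$ is graded. Finally, $\dist(X,Y)=f(Y)\le f(X)\le2c$.
\end{proof}

\begin{lem}\label{lem:commute}
Let $A_1,\dots,A_N$ act on a space $V$, and suppose all $A_l^2-A_l$ and $A_iA_l-A_lA_i$ have rank at most $\delta$. Then $V$ has a grading by $[N]$ with $\rank(A_l-Z_l)=O(N^3\delta)$ for all $l$.
\end{lem}

\begin{proof}
The space $\ker A_l\oplus\ker(A_l-1)$ has codimension at most $\delta$. After multiplying $\delta$ by a constant, we may therefore assume that every $A_l$ is idempotent.

For $i=0,\dots,N$ we construct a space $B$ graded by $[i]$ and a subspace $\Gamma\subseteq V\oplus B$, with $\dim\Gamma=\dim B=\dim V$. We track two errors separately:
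\[
c_i=\sum_{l\le i}\lambda(A_l\oplus Z_l;\Gamma),\qquad b_i=\dim(\Gamma\cap V)+\dim(\Gamma\cap B).
\]
For $i=0$, let $B$ be a copy of $V$ and let $\Gamma$ be the diagonal. We show how to pass from $i$ to $i+1$ so that
\begin{align}\label{eq:rec}
c_{i+1}\le c_i+2i\delta,\qquad b_{i+1}\le b_i+2(c_i+i\delta).
\end{align}

Let $V^0=\ker A_{i+1}$ and $V^1=\im A_{i+1}$. For $l\le i$, the block-diagonal part $A_l^\circ$ of $A_l$ with respect to $V^0\oplus V^1$ differs from $A_l$ by rank at most $\delta$. Put $O_l=A^\circ_l\oplus Z_l$, and let $X$ be the projection of $\Gamma\cap(V^0\oplus B)$ to $B$. Intersecting with an invariant subspace and applying an equivariant map do not increase $\lambda$. Hence
\[
\sum_{l\le i}\lambda(Z_l;X)\le\sum_{l\le i}\lambda(O_l;\Gamma)\le c_i+i\delta .
\]
By Lemma~\ref{lem:invariant} there is a graded subspace $B^0$ with $\dist(X,B^0)\le2(c_i+i\delta)$. Choose a graded complement $B^1$, and add $i+1$ to its labels. Define
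\[
\Gamma^0=\Gamma\cap(V^0\oplus B^0),\qquad \Gamma^1=\text{the projection of $\Gamma$ to }V^1\oplus B^1,
\]
and replace $\Gamma$ by $\Gamma^0\oplus\Gamma^1$. This space has the same dimension and is invariant under $A_{i+1}\oplus Z_{i+1}$.

The same two operations applied to $\Gamma+O_l\Gamma$ produce spaces containing $\Gamma^0+O_l\Gamma^0$ and $\Gamma^1+O_l\Gamma^1$. Thus $\lambda(O_l;\Gamma^0\oplus\Gamma^1)\le\lambda(O_l;\Gamma)$. Returning from $A_l^\circ$ to $A_l$ proves the first inequality in \eqref{eq:rec}.

For the second inequality, note that $\Gamma^0\cap V=\Gamma\cap V^0$ and $\Gamma^0\cap B\subseteq\Gamma\cap B$, and that
\[
\Gamma^1\cap B\cong\frac{X}{X\cap B^0},\qquad \Gamma^1\cap V\cong\frac{\Gamma\cap(V\oplus B^0)}{\Gamma^0}.
\]
By the definition of $X$, an element of $\Gamma$ whose $B$-component is in $X\cap B^0$ lies in $\Gamma^0+(\Gamma\cap V)$. Therefore
\[
\dim(\Gamma^1\cap V)\le\dim(\Gamma\cap V)-\dim(\Gamma\cap V^0)+\dim\big(B^0/(X\cap B^0)\big).
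\]
Adding the four contributions gives $b_{i+1}\le b_i+\dist(X,B^0)$, as required.

By \eqref{eq:rec}, $c_N=O(N^2\delta)$ and $b_N=O(N^3\delta)$. A complement of $(\Gamma\cap V)\oplus(\Gamma\cap B)$ in $\Gamma$ is the graph of an injective map from a subspace of $B$ to $V$. Extend it to an isomorphism $g:B\to V$. Its graph is within distance $2b_N$ of $\Gamma$, so $\rank(A_lg-gZ_l)=O(N^3\delta)$. Now transport the grading by $g$.
\end{proof}

The projections $\pi_i$ need not nearly commute. We first find a flag on whose quotients they do, and then split the flag.

\begin{proof}[Proof of Proposition~\ref{prop:round}]
\textbf{Step 1 (The flag):}
Let $H_w$ be the space of elements of $\mathcal M_{[N]}$ of degree at most $w$, and let $Q_w\subseteq P$ be the span of all their coefficients. Then $0=Q_{-1}\subseteq Q_0\subseteq\dots\subseteq Q_N=P$. If a subspace of $H_w$ has negligible codimension, then its coefficients span a subspace of negligible codimension in $Q_w$.

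We have $\pi_ip\in H_w$ for all $p$ in a subspace of $H_w$ of codimension at most $N\delta$. Hence $\lambda(\pi_i;Q_w)\approx0$. So $\pi_i$ differs by negligible rank from a map $\pi'_i$ that preserves the flag.

Next consider $A=(1-\pi_l)\pi_i\pi_l$. It kills $K_l$, has image in $K_l$, and satisfies $\lambda(A;K_j)\le3\delta$ for all $j$. Thus $Ap/(z-z_l)\in H_{w-1}$ for all $p$ in a subspace of $H_w$ of negligible codimension. It follows that $A$ induces a map $Q_w\to P/Q_{w-1}$ of negligible rank. Moreover,
\[
\pi_i\pi_l-\pi_l\pi_i=A-\pi_l\pi_i(1-\pi_l),
\]
and the last term has rank at most $\delta$. So the maps induced by the $\pi'_l$ on $G^w=Q_w/Q_{w-1}$ are commuting idempotents up to negligible rank. Apply Lemma~\ref{lem:commute} to each $G^w$. After another change of negligible rank, $\pi_l'$ preserves the flag and induces exactly $Z_l$ on a graded space $G=\bigoplus_wG^w$.

Triangularity gives $\rank Z_l\le\rank\pi'_l$ and $\rank(1-Z_l)\le\rank(1-\pi'_l)$. Since $\pi_l$ is idempotent, these imply
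\begin{align}\label{eq:rankZ}
\rank Z_l\approx\rank\pi_l=\codim K_l .
\end{align}

\textbf{Step 2 (The labels of $G^w$ have weight $w$):}
For all $p$ in a subspace of $H_w$ of negligible codimension, $\pi_l'p(z_l)=0$ for every $l$. The component of such a $p$ in $G^w_R$ has degree at most $w$ and vanishes at $z_l$ for all $l\in R$. It is therefore zero if $|R|>w$. Hence $\dim G^w_{>w}\approx0$.

On the other hand, $\dim H_w-\dim H_{w-1}\le\dim Q_w$, and $\dim H_{N-1}=\sum_l\dim K_l$ by interpolation. With \eqref{eq:rankZ}, this gives
\[
\sum_ww\dim G^w=\sum_{w=0}^{N-1}\codim Q_w\le\sum_l\codim K_l\approx\sum_{w,R}|R|\dim G^w_R .
\]
The terms with $|R|>w$ are negligible, so the total dimension of the $G^w_R$ with $|R|<w$ is negligible too. Relabel all these exceptional summands and adjust the $\pi_l'$. We may now assume that every label of $G^w$ has weight exactly $w$.

\textbf{Step 3 (Splitting the flag):}
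Choose $\omega\in\FF^*$ of multiplicative order greater than $N$, and put $\Omega=\prod_l(1+(\omega-1)\pi'_l)$. This map preserves the flag and acts on $G^w$ as the scalar $\omega^w$. The scalars are distinct, so $\Omega$ is diagonalizable. Its eigenspaces identify $P$ with $G$, which gives a grading of $P$.

The eigenprojections $E_w$ are polynomials in $\Omega$ of degree at most $N$. Hence $\lambda(E_w;K_l)\approx0$. So, for all $v$ in a subspace of $K_l$ of negligible codimension, $\pi_l'E_wv=0$ for every $w$. Reducing modulo $Q_{w-1}$ gives $Z_lE_wv=0$, and thus $v\in\ker Z_l$. By \eqref{eq:rankZ}, $\dist(K_l,\ker Z_l)\approx0$.
\end{proof}

\subsection{Comparing Multiplicities}

\begin{proof}[Proof of Proposition~\ref{prop:match}]
Write $g$ as a matrix in graded bases. We first show that its block from $B_{\le w}$ to $B'_{>w}$ has rank at most $N\delta$. Take a nonsingular $u\times u$ submatrix of this block. Suppose $a_l$ of its rows have labels containing $l$, and $b_l$ of its columns have labels omitting $l$. These rows and columns form a submatrix of rank at least $a_l+b_l-u$, so $a_l+b_l-u\le\delta$. Since $\sum_la_l\ge(w+1)u$ and $\sum_lb_l\ge(|T|-w)u$, summing over $l$ gives $u\le N\delta$.

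It follows that the block from $B_{\le w}$ to $B'_{\le w}$ has negligible kernel. Thus $\Delta_w\gtrsim0$, and the cokernel of this block has dimension $\approx\Delta_w$. The block from $B_{\le w-1}$ to $B_w'$ has negligible rank. So the block $g_w:B_w\to B'_w$ satisfies
\begin{align}\label{eq:lower}
\rank g_w\gtrsim\dim B'_w-\Delta_w .
\end{align}

With respect to the index set $T-l$, the block $(1-Z_l)g_wZ_l$ goes from weight $w-1$ to weight $w$. By the first paragraph it has negligible rank. Hence $\rank(Z_lg_w-g_wZ_l)\approx0$ for every $l$. By Lemma~\ref{lem:invariant}, the graph of $g_w$ is at negligible distance from a graded subspace of $B_w\oplus B'_w$.

For a subspace $Y$ of $B_w\oplus B'_w$, consider $\dim Y-\dim(Y\cap B_w)-\dim(Y\cap B_w')$. This quantity is $3$-Lipschitz in $Y$, and it equals $\rank g_w$ for the graph. For a graded $Y$ it is a sum over labels $J$ of terms bounded by both $\dim B_J$ and $\dim B'_J$. Therefore
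\[
\rank g_w\lesssim\sum_{|J|=w}\min(\dim B_J,\dim B'_J).
\]
Combining this with \eqref{eq:lower} gives
\[
\sum_{|J|=w}|\dim B_J-\dim B_J'|\lesssim\dim B_w-\dim B'_w+2\Delta_w=\Delta_w+\Delta_{w-1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:labels}]
The coefficients of $\alpha$ and $\beta$ in $L_t$ are nonnegative. So $L_t(\alpha,\beta,F)\le\eps\Theta F$, which is negligible because $F\le N\alpha$. Proposition~\ref{prop:converse} and \eqref{eq:gamma} give $\gamma_{ij}\approx\beta$ and $\lambda(\pi_j;K_i)\approx0$ for all $i\ne j$. Proposition~\ref{prop:round} and \eqref{eq:gamma} now give (a). In particular,
\begin{align}\label{eq:moments}
\sum_Rx_R=\rho,\qquad\sum_{R\ni i}x_R\approx\alpha,\qquad\sum_{R\ni i,j}x_R\approx\beta .
\end{align}

For an $s$-set $S$, consider the map
\[
g_S:\ \bigoplus_{j\in S}\im Z_j\to P,\qquad (v_j)_{j\in S}\mapsto\sum_{j\in S}\pi_jv_j .
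\]
Grade both sides by $[N]\setminus S$, replacing each label $R$ by $R\setminus S$. The kernel of $g_S$ is negligible, since the $V_j$ with $j\in S$ are independent and each $K_j\cap\im Z_j$ has negligible dimension. By (a), $Z_lg_S(1-Z_l)$ has negligible rank for $l\notin S$. Proposition~\ref{prop:match} therefore gives
\begin{align}\label{eq:hall}
h_S(\mu):=\sum_{|R\setminus S|<\mu}(1-|R\cap S|)\,x_R\gtrsim0,\qquad
\sum_{|J|=w}|\eta_S(J)|\lesssim h_S(w+1)+h_S(w).
\end{align}

Let $A$ be a uniformly random $\kappa$-set, and put $\tilde x_r=\E_A\sum_{|R\cap A|=r}x_R$. Generate $S$ by adding a uniformly random $j\in A$ to $[N]\setminus A$. By symmetry, in $\E_Sh_S(\mu)$ we may replace $|R\cap S|$ by $s$ times the indicator of $j\in R$. Given $|R\cap A|=r$, that event has probability $r/\kappa$. It follows that $\E_Sh_S(\mu)=h_\mu(\tilde{\mathbf x})$.

By \eqref{eq:moments}, $(\alpha(\tilde{\mathbf x}),\beta(\tilde{\mathbf x}),F(\tilde{\mathbf x}))\approx(\alpha,\beta,F)$. Thus \eqref{eq:identity} gives
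\[
\sum_{\mu=1}^t\theta_\mu\,\E_Sh_S(\mu)+\sum_{r\ge t+2}q_r\tilde x_r\lesssim0 .
\]
Every term is $\gtrsim0$ and every coefficient is at least $1/N^2$. Hence $\E_Sh_S(\mu)\approx0$ for $\mu\le t$, and (c) follows from \eqref{eq:hall}.

We also get $\sum_{r\ge t+2}\tilde x_r\approx0$, which is (b) if $s=1$. If $s\ge2$, then \eqref{eq:t} gives $t+2\le3\kappa/(2s)$. So a fixed set of size $t+2$ lies in $A$ with probability at least $(1-\frac3{2s})^{s-1}\ge\frac1{21}$. This proves (b) in general.
\end{proof}

\section{Sub-Packetization and Multiple Failures}\label{sec:count}

Throughout this section $\delta=\eps\alpha$. We may assume $d^C\eps<1$, since otherwise the theorems are trivial. Both lower bounds end with the same count.

\begin{lem}\label{lem:count}
In the setting of Proposition~\ref{prop:labels}, fix $r\ge1$ and let $X=\sum_{|R|=r}x_R$. Suppose that $X\gtrsim\alpha/N$, and that $\sum_{|R|=r}|x_R-x_{\tau R}|\approx0$ for every transposition $\tau$. Then
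\begin{align}\label{eq:uniform}
\sum_{|R|=r}\Big|x_R-X\Big/\binom Nr\Big|\approx0\qquad\text{and}\qquad\alpha\ge\big(1-N^{O(1)}\eps\big)\binom d{r-1}.
\end{align}
\end{lem}

\begin{proof}
Every permutation is a product of fewer than $N$ transpositions. Averaging over all permutations proves the first statement. For $C$ large enough, $X\ge\alpha/(2N)$. So the fraction of $r$-sets with $x_R=0$ is at most $N^{O(1)}\eps$. The $x_R$ are integers, hence $X\ge(1-N^{O(1)}\eps)\binom Nr$. Finally, $N\alpha\approx\sum_R|R|x_R\ge rX$, and $r\binom Nr=N\binom d{r-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cascade}]
Here $s\ge2$. Apply Proposition~\ref{prop:labels} with $t=m+1$.

\textbf{Step 1 (Mass):}
By (b) and \eqref{eq:moments}, $N\alpha\lesssim(m+2)\rho$. Since $(m+2)s\le\kappa$ and $N=\kappa+s-1$, every $s$-set $S$ satisfies
\[
\sum_R(1-|R\cap S|)\,x_R\approx\rho-s\alpha\gtrsim\frac{s(s-1)}\kappa\,\alpha\ge\frac{2\alpha}N .
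\]
By (c), the terms with $|R\setminus S|\le m$ have a negligible sum on average over $S$. The remaining terms sum to at most $\sum_{|R|\ge m+1}x_R$. By (b), one of the weights $m+1$ and $m+2$ therefore carries total multiplicity $\gtrsim\alpha/N$.

\textbf{Step 2 (Symmetry):}
For distinct nodes $a,b$ and a set $R$ avoiding both, put $y_R=x_{R+a}-x_{R+b}$, suppressing $a,b$ from the notation. Let $Y_r=\sum_{a\ne b}\sum_{|R|=r}|y_R|$. By (b), $Y_r\approx0$ for $r\ge m+2$. We prove the same for $r=m+1$ and then for $r=m$.

If $\{a,b\}$, $S'$ and $J$ are disjoint, with $|S'|=s-1$ and $|J|=r-1$, then
\[
\eta_{S'+a}(J)-\eta_{S'+b}(J)=\sum_{I\subseteq S'}|I|\,y_{J\cup I}.
\]
Summed in absolute value over $J$, the terms with $|I|\ge2$ contribute at most $s\sum_{r'>r}Y_{r'}\approx0$. Put $\sigma_J(S')=\sum_{i\in S'}y_{J+i}$. By (c),
\[
\E_{a,b,S'}\sum_J|\sigma_J(S')|\approx0 .
\]
Now let $S$ be a uniformly random $s$-set avoiding $a$ and $b$. For $J$ disjoint from $S$ and $i\in S$,
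\[
y_{J+i}=\frac1{s-1}\sum_{j\in S}\sigma_J(S-j)-\sigma_J(S-i).
\]
It follows that
\[
\E_{a,b,S}\sum_{|R|=r,\ |R\cap S|=1}|y_R|\approx0 .
\]
Since $r-1\le m\le(k-1)/s$, a fixed $r$-set avoiding $a$ and $b$ meets $S$ in exactly one element with probability at least
\[
\frac1N\Big(1-\frac m{k-1}\Big)^{s-1}\ge\frac1{3N}.
\]
Hence $Y_r\approx0$.

So the multiplicities of weights $m+1$ and $m+2$ are invariant under transpositions, up to negligible error. Apply Lemma~\ref{lem:count} to the weight found in Step 1. Since $m+1\le d/2$, we have $\binom d{m+1}\ge\binom dm$, and \eqref{eq:main} follows in both cases.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
Here $s=1$. Keep $d+2$ nodes, numbered $0,1,\dots,N$. For each node $a$, apply Proposition~\ref{prop:labels} with $t=m$ to the other $N$ nodes, and mark the resulting objects with a superscript $a$. By helper-independence, the subspaces $U^j_l\subseteq V_j$ do not depend on $a$.

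The bound on $\alpha/F$ gives $(m+1)\rho\lesssim N\alpha$. By \eqref{eq:moments}, this means $\sum_R(m+1-|R|)x^a_R\lesssim0$. Together with (b), it shows that
\begin{align}\label{eq:level}
\sum_{|R|\ne m+1}x_R^a\approx0,\qquad \sum_{|R|=m+1}x^a_R\approx\rho\ge\alpha .
\end{align}

For distinct nodes $a,b,j$, consider the composition
\[
g:\ \im Z_j^a\ \xrightarrow{\ \pi_j^a\ }\ V_j\ \xrightarrow{\ Z^b_j\ }\ \im Z_j^b .
\]
Grade both ends by the set $T$ of the remaining nodes. By (a), both arrows have negligible kernel. For $l\in T$, and up to negligible dimension, the first arrow takes $\ker Z^a_l$ into $U_l^j$, and the second takes $U^j_l$ into $\ker Z_l^b$. So Proposition~\ref{prop:match} applies to $g$. It also applies with $a$ and $b$ exchanged, which shows that every $\Delta_w$ is negligible. Therefore
\[
\sum_{J\subseteq T}\big|x^a_{J+j}+x^a_{J+j+b}-x^b_{J+j}-x^b_{J+j+a}\big|\approx0 .
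\]
By \eqref{eq:level}, the terms with $|J|=m$ compare $x^a_{J+j}$ with $x^b_{J+j}$, and those with $|J|=m-1$ compare $x^a_{J+j+b}$ with $x^b_{J+j+a}$. Every label of $P^a$ of weight $m+1\ge2$ contains some $j\ne b$. Summing over $j$ gives
\[
\sum_R\big|x^a_R-x^b_{\tau_{ab}R}\big|\approx0,
\]
where $\tau_{ab}$ exchanges $a$ and $b$.

For distinct $a,b\in[N]$, apply this to the pairs $(0,a)$, $(a,b)$ and $(b,0)$. Since $\tau_{b0}\tau_{ab}\tau_{0a}=\tau_{ab}$, we obtain $\sum_R|x^0_R-x^0_{\tau_{ab}R}|\approx0$. Lemma~\ref{lem:count} with $r=m+1$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:multi}]
Let $j$ be the helper and $\mathcal E$ the set of $e$ nodes. Choose the nodes in the preceding proof so that $\mathcal E+j\subseteq[N]$, and work in $P^0$. The map $\pi_j:\im Z_j\to V_j$ has negligible kernel and cokernel. By (a) and \eqref{eq:moments}, it takes $\im Z_j\cap\ker Z_l$ to a subspace at negligible distance from $U^j_l$. With \eqref{eq:uniform} and \eqref{eq:level}, this gives
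\[
\dim\bigcap_{l\in\mathcal E}U_l^j\ \approx\sum_{R\ni j,\ R\cap\mathcal E=\emptyset}x^0_R\ \approx\ \frac{\binom{d-e}m}{\binom dm}\,\alpha .
\]
The joint rank of the $e$ messages is $\alpha$ minus this dimension.
\end{proof}

\begin{thebibliography}{99}
\bibitem{dimakis} A.~G. Dimakis, P.~B. Godfrey, Y.~Wu, M.~J. Wainwright, and K.~Ramchandran, ``Network coding for distributed storage systems,'' \emph{IEEE Trans. Inf. Theory}, 2010.
\bibitem{det} M.~Elyasi and S.~Mohajer, ``Determinant coding: A novel framework for exact-repair regenerating codes,'' \emph{IEEE Trans. Inf. Theory}, 2016.
\bibitem{helper} M.~Elyasi and S.~Mohajer, ``Determinant codes with helper-independent repair for single and multiple failures,'' arXiv:1812.01142.
\bibitem{emt} M.~Elyasi, S.~Mohajer, and R.~Tandon, ``Linear exact repair rate region of $(k+1,k,k)$ distributed storage systems: A new approach,'' \emph{Proc. IEEE ISIT}, 2015.
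\bibitem{prakash} N.~Prakash and M.~N. Krishnan, ``The storage-repair-bandwidth trade-off of exact repair linear regenerating codes for the case $d=k=n-1$,'' \emph{Proc. IEEE ISIT}, 2015.
\bibitem{duursma} I.~Duursma, ``Shortened regenerating codes,'' \emph{IEEE Trans. Inf. Theory}, 2019.
\bibitem{tian26} C.~Tian, ``Exact storage--repair-bandwidth tradeoff for $(n,k,d=k)$ exact-repair regenerating codes,'' arXiv:2611.40189.
\bibitem{cascade} M.~Elyasi and S.~Mohajer, ``Cascade codes for distributed storage systems,'' arXiv:1901.00911.
\bibitem{moulin} I.~Duursma, X.~Li, and H.-P. Wang, ``Multilinear algebra for distributed storage,'' arXiv:2006.08911.
\bibitem{linear26} ``Exact storage--repair-bandwidth tradeoff for linear exact-repair regenerating codes,'' arXiv:2612.41270.
\bibitem{twb} I.~Tamo, Z.~Wang, and J.~Bruck, ``Access versus bandwidth in codes for storage,'' \emph{IEEE Trans. Inf. Theory}, 2014.
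\bibitem{balaji} S.~B. Balaji and P.~V. Kumar, ``A tight lower bound on the sub-packetization level of optimal-access MSR and MDS codes,'' \emph{Proc. IEEE ISIT}, 2018.
\bibitem{gtc} S.~Goparaju, I.~Tamo, and R.~Calderbank, ``An improved sub-packetization bound for minimum storage regenerating codes,'' \emph{IEEE Trans. Inf. Theory}, 2014.
\bibitem{ag} O.~Alrabiah and V.~Guruswami, ``An exponential lower bound on the sub-packetization of MSR codes,'' \emph{Proc. ACM STOC}, 2019.
\bibitem{rawat} A.~S. Rawat, I.~Tamo, V.~Guruswami, and K.~Efremenko, ``MDS code constructions with small sub-packetization and near-optimal repair bandwidth,'' arXiv:1709.08216.
\bibitem{elek} G.~Elek and {\L}.~Grabowski, ``Almost commuting matrices with respect to the rank metric,'' arXiv:1708.05338.
\bibitem{bbg} T.~Bauer, G.~Blachar, and B.~Greenfeld, ``Rank-stability of polynomial equations,'' arXiv:2401.04676.
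\bibitem{wagner} F.~O. Wagner, ``Almost invariant families,'' \emph{Bull. London Math. Soc.}, 1998.
\bibitem{kp} D.~Kazhdan and A.~Polishchuk, ``Almost invariant subspaces and operators,'' arXiv:2107.08085.
\bibitem{pr} A.~Polishchuk and J.~Ryan, ``Almost invariant elements in modular lattices and subspaces,'' arXiv:2612.00906.
\bibitem{forney} G.~D. Forney, Jr., ``Minimal bases of rational vector spaces, with applications to multivariable linear systems,'' \emph{SIAM J. Control}, 1975.
\bibitem{layered} C.~Tian, B.~Sasidharan, V.~Aggarwal, V.~A. Vaishampayan, and P.~V. Kumar, ``Layered, exact-repair regenerating codes via embedded error correction and block designs,'' arXiv:1408.0377.
\end{thebibliography}
\end{document}
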